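\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\atom}{\hat\kappa}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Gr}{Gr}

\title{Root Ideals on Schubert Varieties and the Blasiak--Morse--Pun Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

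Let $G=GL(\ell,\C)$, with Lie algebra $\g$, and let $B$ be the subgroup of upper triangular matrices. We identify weights with elements of $\Z^\ell$, and the set $\Delta^+$ of positive roots with the set of pairs $(i,j)$ with $i<j$. The simple roots are $\alpha_i=(i,i+1)$, and $\omega_i=(1^i,0^{\ell-i})$. A subset $\Psi\subset\Delta^+$ is a \emph{root ideal} if its root spaces span a $B$-stable subspace $\n_\Psi$ of $\g$. For $w\in S_\ell$, let $X_w\subset G/B$ be the closure of $BwB/B$. If $N$ is a $B$-module, $H^i(X_w,N)$ denotes the cohomology of $X_w$ in the associated vector bundle. The line bundle associated to $\C_{-\mu}$ is written $\cO(\mu)$. We are interested in the modules
\[
M_j(\Psi,\mu)=S^j(\n_\Psi^*)\otimes\C_{-\mu},
\]
where $\mu$ is a partition with at most $\ell$ parts.

Let $\lambda$ be dominant, and let $v$ be the shortest permutation taking $\lambda$ to a given weight $\beta$. Put $P(\beta)=H^0(X_v,\cO(\lambda))$, and let $Q(\beta)$ be the submodule of sections vanishing on all smaller Schubert varieties. The characters of $P(\beta)^*$ and $Q(\beta)^*$ are the \emph{key polynomial} $\kappa_\beta$ and the \emph{Demazure atom} $\atom_\beta$. Either family is a basis of $\Z[x_1^{\pm1},\dots,x_\ell^{\pm1}]$. A \emph{relative Schubert filtration} of a $B$-module is a filtration whose subquotients have the form $Q(\beta)$. The \emph{nonsymmetric Catalan function} $H(\Psi;\mu;w)$ is obtained by expanding
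\[
\sum_{i,j\ge0}(-1)^iq^j\ch H^i(X_w,M_j(\Psi,\mu))^*
\]
in atoms and deleting each $\atom_\beta$ for which $\beta$ has a negative entry.

For the longest element $w_0$, so that $X_w=G/B$, the higher cohomology is now well understood. Broer \cite{broer} showed that it vanishes when $\Psi=\Delta^+$. Achar and Sommers \cite{as} introduced a \emph{basic move} on root ideals, built from a Koszul sequence and a lemma of Demazure, which leaves the cohomology unchanged when $\mu=0$. Fenn and Sommers \cite{fs} used this move to prove vanishing for $\mu=0$ and every $\Psi$. Vanishing for all $\Psi$ and $\mu$ was conjectured by Chen and Haiman \cite{chen} and proved by Kato \cite{kato}. Before that, Blasiak, Morse, and Pun \cite{bmp} had proved the resulting Schur positivity. Their argument passes through other values of $w$, and it led them to the following conjecture.

\begin{conj}[{\cite[Conjecture 3.4(i)--(iii)]{bmp}}]\label{conj}
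For every root ideal $\Psi$, partition $\mu$, permutation $w$, and $j\ge0$:
\begin{enumerate}
\item[(i)] $H(\Psi;\mu;w)$ is a nonnegative combination of Demazure atoms;
\item[(ii)] $H^i(X_w,M_j(\Psi,\mu))=0$ for $i>0$;
\item[(iii)] $H^0(X_w,M_j(\Psi,\mu))$ has a relative Schubert filtration.
\end{enumerate}
\end{conj}

Call $w$ \emph{tame} for $\Psi$ if $ws_i<w$ whenever $i<\ell$ and $(1,i)\in\Psi$. For tame $w$, part (i) is proved in \cite{bmp}. Kato \cite{kato} proved the tame case of (ii), together with a fourth part of the conjecture which concerns only tame $w$, and he left (ii) and (iii) open in general. For arbitrary $w$, Kannan's theorem on the tangent bundle \cite{kannan} gives (ii) when $\Psi=\Delta^+$, $\mu=0$, and $j=1$.

We show that all three parts of Conjecture \ref{conj} are false, and that they fail for every root ideal which is large enough in the following sense. A \emph{chain of length $b$} in $\Psi$ is a sequence $i_1<\dots<i_b$ with $(i_a,i_{a+1})\in\Psi$ for all $a$. Let $b(\Psi)$ be the greatest length of a chain. It is the size of the largest Jordan block of a general element of $\n_\Psi$; for instance, $b(\Delta^+)=\ell$.

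\begin{thm}\label{thm:false}
Let $\mu=(m,\dots,m)$ with $m\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $\Psi=\Delta^+$ and $\ell\ge24$, or that $b(\Psi)\ge156$. Then some atom has a negative coefficient in the $q^{11}$-term of $H(\Psi;\mu;1)$.
\item[(b)] Suppose that $b(\Psi)\ge2k$ with $k\ge4$. Then there are $w$ and $j$ such that $H^{k-3}(X_w,M_j(\Psi,\mu))\ne0$. For this $j$, the module $M_j(\Psi,\mu)=H^0(X_1,M_j(\Psi,\mu))$ has no relative Schubert filtration.
\end{enumerate}
\end{thm}

In particular, (ii) and (iii) fail for $GL(8)$. On the other hand, the conjecture is correct when $\mu$ has distinct parts, with no condition on $w$.

\begin{thm}\label{thm:true}
Let $r$ be the number of $i$ with $(i,\ell)\in\Psi$. If the partition $\mu$ satisfies $\mu_1>\mu_2>\dots>\mu_r$, then all three parts of Conjecture \ref{conj} hold for every $w$.
\end{thm}

We do not know the smallest ranks in which the three parts fail, and we make no claim that the bounds in Theorem \ref{thm:false} are sharp.

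The paper is arranged as follows. In section 2, we twist the basic move by a weight and by a Demazure module. It then evaluates the Euler characteristics that we need, and it shows that in low degrees they are the same for all large root ideals. In section 3, we use this to find a negative atom coefficient. In section 4, we obtain nonzero higher cohomology from Calabi--Yau varieties of invariant subspaces. In section 5, we prove Theorem \ref{thm:true}.

\section{A twisted form of the basic move}

Write $\CT$ for the constant term. Keys and atoms satisfy the orthogonality relation
\begin{equation}\label{eq:orth}
\CT\Big(\atom_\beta\,\kappa_{-\gamma}\prod_{\alpha\in\Delta^+}(1-x^\alpha)\Big)=\delta_{\beta,\gamma};
\end{equation}
see \cite{fl}, or \cite{vdk1} for the underlying statement about $B$-cohomology. For a Laurent polynomial $f$ and a weight $\nu$, define
\[
\langle f,\nu\rangle_\Psi=\CT\Big(f\,x^\nu\prod_{\alpha\in\Delta^+}(1-x^\alpha)\prod_{\alpha\in\Psi}(1-qx^\alpha)^{-1}\Big)\in\Z[q].
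\]
We omit the subscript when $\Psi=\Delta^+$. If $f=\ch N^*$, this is the graded Euler characteristic of $H^*(B,N\otimes M_\bullet(\Psi,\nu))$. By \eqref{eq:orth}, the coefficient of $\atom_\beta$ in $\prod_{\alpha\in\Psi}(1-qx^\alpha)^{-1}$ is
\begin{equation}\label{eq:coef}
c_\beta(\Psi)=\langle\kappa_{-\beta},0\rangle_\Psi .
\end{equation}

The basic move of \cite[Proposition 4.3]{as} has two ingredients. The first is the Koszul sequence for removing a root $\gamma$ from $\Psi$, which gives
\begin{equation}\label{eq:koszul}
\langle f,\nu\rangle_{\Psi\setminus\gamma}=\langle f,\nu\rangle_\Psi-q\langle f,\nu+\gamma\rangle_\Psi .
\end{equation}
The second is Demazure's lemma \cite{demazure}: if $f$ and $\Psi$ are both fixed by $s_i$, then
\begin{equation}\label{eq:dem}
\langle f,\nu\rangle_\Psi=-\langle f,s_i\nu-\alpha_i\rangle_\Psi .
\end{equation}
To check \eqref{eq:dem} directly, apply $s_i$ inside the constant term; the only factors that change are $x^\nu$ and $1-x^{\alpha_i}$. The case used in \cite{as} is $f=1$ and $\nu=0$. For general $f$ and $\nu$ we obtain the following rule. It is a form of Hall--Littlewood straightening \cite[III.2]{mac}; see also \cite{broer} and the mirror lemmas of \cite{bmps}.

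\begin{lem}\label{lem:move}
Let $f$ be fixed by $s_i$, let $\alpha=\alpha_i$, and suppose that $n=\nu_{i+1}-\nu_i\ge1$. Then
\[
\langle f,\nu\rangle=
\begin{cases}
q\langle f,\nu+\alpha\rangle & \text{if } n=1,\\
q\langle f,\nu+\alpha\rangle+q\langle f,\nu+n\alpha\rangle-\langle f,\nu+(n-1)\alpha\rangle & \text{if } n\ge2.
\end{cases}
\]
\end{lem}

\begin{proof}
The ideal $\Delta^+\setminus\alpha$ is fixed by $s_i$. Apply \eqref{eq:dem} to it, and expand both sides by \eqref{eq:koszul}. Since $s_i\nu=\nu+n\alpha$, the result is
\[
\langle f,\nu\rangle-q\langle f,\nu+\alpha\rangle=-\langle f,\nu+(n-1)\alpha\rangle+q\langle f,\nu+n\alpha\rangle .
\]
For $n=1$ the two sides are negatives of each other, so both are zero.
\end{proof}

We give two applications. For a representation $U$ of $GL(k)$, put $g(U)=\langle\ch U,0\rangle$, computed in $GL(k)$. This is the polynomial of generalized exponents of $U$. The substitution $x_i\mapsto x_{k+1-i}^{-1}$ shows that $g(U^*)=g(U)$. The formulas in the next lemma are classical (compare \cite{stanley}). We use the usual notation $[a]$ and $\qbin ka$ for $q$-integers and $q$-binomial coefficients.

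\begin{lem}\label{lem:exp}
Let $V=\C^k$ and $1\le a\le k$. Then
\[
g(\Lambda^aV\otimes\Lambda^aV^*)=\qbin ka,\qquad
g(\Lambda^aV\otimes\Lambda^{a-1}V^*\otimes V^*)=[a]\qbin ka .
\]
\end{lem}

\begin{proof}
The weights of $\Lambda^aV$ are the permutations of $\omega_a$. The case $n=1$ of Lemma \ref{lem:move} sorts each of them, at the cost of one factor of $q$ for each inversion. Hence
\[
g(\Lambda^aV\otimes U)=\qbin ka\,\langle\ch U,\omega_a\rangle .
\]
A weight $-\nu$ of $U$ contributes to the last factor only if $\nu-\omega_a$ is a sum of positive roots. For either of our two choices of $U$, this forces $\nu$ to be supported in the first $a$ coordinates, and then only roots of $GL(a)$ are involved. We may therefore compute the last factor in $GL(a)$. For $U=\Lambda^aV^*$ it equals $1$. For $U=\Lambda^{a-1}V^*\otimes V^*$ it equals $g(\C^a\otimes(\C^a)^*)$, which is $[a]$ by the first formula.
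\end{proof}

The second application compares a large root ideal with $\Delta^+$.

\begin{prop}\label{prop:stable}
Let $i_1<\dots<i_{156}$ be a chain in $\Psi$, and put $p=i_{78}$. If $f$ is symmetric in $x_1,\dots,x_p$ and in $x_{p+1},\dots,x_\ell$, then
\[
\langle f,0\rangle_\Psi\equiv\langle f,0\rangle\pmod{q^{12}}.
\]
\end{prop}

\begin{proof}
Repeated use of \eqref{eq:koszul} gives
\[
\langle f,0\rangle_\Psi=\sum_{S\subset\Delta^+\setminus\Psi}(-q)^{|S|}\langle f,\nu_S\rangle,
\qquad \nu_S=\sum_{\alpha\in S}\alpha .
\]
It is enough to show that $\langle f,\nu_S\rangle$ is divisible by $q^{12-|S|}$ when $1\le|S|\le11$.

Apply Lemma \ref{lem:move} repeatedly, at indices $i\ne p$. Write $\sigma_i(\nu)=\nu_1+\dots+\nu_i$. A move at $i$ increases $\sigma_i$, leaves the other partial sums unchanged, and does not increase $\|\nu\|^2$. So the process terminates. It expresses $\langle f,\nu_S\rangle$ as a sum of terms $\pm q^e\langle f,\gamma\rangle$, one for each sequence of moves, where $\gamma$ is weakly decreasing on $[1,p]$ and on $[p+1,\ell]$. Fix one such term. We bound $e$ from below.

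The function $i\mapsto\sigma_i(\gamma)$ is nonnegative and not identically zero, and it is concave on $[0,p]$ and on $[p,\ell]$. It is therefore positive on the whole interior of at least one of these intervals. That interior contains $77$ members of the chain. A root $(a,b)\notin\Psi$ satisfies $a\le i_t<b$ for at most one $t$, because $(i_t,i_{t+1})\in\Psi$ and $\Psi$ is an ideal. So $\sigma_{i_t}(\nu_S)\ne0$ for at most $|S|$ values of $t$. It follows that the sequence has at least $77-|S|$ moves.

The only move that carries no factor of $q$ is $\nu\mapsto\nu+(n-1)\alpha$ with $n\ge2$, and it lowers $\|\nu\|^2$ by $2(n-1)\ge2$. Distinct roots have inner product at most $1$, so $\|\nu_S\|^2\le|S|(|S|+1)\le132$. Since $\|\gamma\|^2\ge2$, at most $65$ moves are of this kind. Hence $e\ge77-|S|-65=12-|S|$.
\end{proof}

\section{Computing an atom coefficient in $GL(\ell)$}

Fix $p$ with $p\ge12$ and $\ell-p\ge12$, and let
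\[
\beta=(\underbrace{1,1,1,0,\dots,0,-1,-1}_{p},\ \underbrace{1,1,0,\dots,0,-1,-1,-1}_{\ell-p}).
\]

\begin{prop}\label{prop:neg}
The coefficient of $q^{11}$ in $c_\beta(\Delta^+)$ is at most $-2$.
\end{prop}

\begin{proof}
Let $L=GL(p)\times GL(\ell-p)$, and let $\uu=\C^p\boxtimes(\C^{\ell-p})^*$ be the nilradical of the corresponding standard parabolic subalgebra. We extend $g$ to representations of $L$ by $g(U\boxtimes U')=g(U)g(U')$.

\medskip
\emph{Step 1.}
The key $\kappa_{-\beta}$ is the character of the Demazure module $D$ generated under $B$ by an extremal vector of weight $-\beta$. Because $-\beta$ is weakly increasing on each of the two blocks, $D$ is stable under $L$. Grade weights by $\sigma_p$. Then
\[
D=D_{-1}\oplus D_0\oplus D_1\oplus\cdots,
\]
where $D_{-1}$ is the irreducible $L$-module of lowest weight $-\beta$, and $D_0$ is a quotient of $D_{-1}\otimes\uu$. In the product defining $c_\beta(\Delta^+)$, the roots of $L$ have degree zero, while the roots of $\uu$ contribute
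\[
\prod_{\alpha\in\uu}\frac{1-x^\alpha}{1-qx^\alpha}=1+(q-1)\ch\uu+(\text{terms of degree}\ge2).
\]
Only total degree zero matters for the constant term. Therefore
\begin{equation}\label{eq:two}
c_\beta(\Delta^+)=g(D_0)+(q-1)\,g(D_{-1}\otimes\uu).
\end{equation}

\medskip
\emph{Step 2.}
For $k\ge6$ and $V=\C^k$, let $A$ and $W_a$ be the irreducible $GL(k)$-modules of highest weights $(1^3,0^{k-5},(-1)^2)$ and $(1^a,0^{k-2a},(-1)^a)$. Then
\[
D_{-1}\otimes\uu=(A\otimes V^*)^*\boxtimes(A\otimes V^*),
\]
with $k=p$ in the first factor and $k=\ell-p$ in the second. By Pieri's rule, $A\otimes V^*$ is the sum of $W_2$, $W_3$, and one irreducible module whose highest weight has an entry $-2$.

Every weight of $D$ lies in the convex hull of the permutations of $-\beta$. So its entries are $0$ or $\pm1$, and at most five of them equal $1$. It follows that $D_0$ is a direct summand of
\[
(W_2\boxtimes W_2)\oplus(W_2\boxtimes W_3)\oplus(W_3\boxtimes W_2).
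\]

\medskip
\emph{Step 3.}
In the representation ring of $GL(k)$ we have
\[
W_a=\Lambda^aV\otimes\Lambda^aV^*-\Lambda^{a-1}V\otimes\Lambda^{a-1}V^*,\qquad
A=\Lambda^3V\otimes\Lambda^2V^*-\Lambda^2V\otimes V^* .
\]
Lemma \ref{lem:exp} gives
\[
g(W_a)=\qbin ka-\qbin k{a-1},\qquad g(A\otimes V^*)=[3]\qbin k3-[2]\qbin k2 .
\]
For $k\ge12$ and $a\le3$, we have $\qbin ka\equiv\prod_{i\le a}(1-q^i)^{-1}$ modulo $q^{10}$. Put $R=q^2/((1-q)(1-q^2))$. Then, modulo $q^{10}$,
\[
g(W_2)\equiv R,\qquad g(W_3)\equiv\frac{qR}{1-q^3},\qquad g(A\otimes V^*)\equiv\frac{R}{1-q}.
\]
These series have nonnegative coefficients and are divisible by $q^2$. So the product of any two of them is correct modulo $q^{12}$. By \eqref{eq:two} and Step 2, the coefficients of $c_\beta(\Delta^+)$ through degree $11$ are bounded above by those of
\[
R^2\Big(1+\frac{2q}{1-q^3}-\frac1{1-q}\Big)
=\frac{q^5(1-q-q^2)}{(1-q)^2(1-q^2)^2(1-q^3)} .
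\]
The coefficients of $(1-q)^{-2}(1-q^2)^{-2}$ begin $1,2,5,8,14,20,30$. Multiplication by $1-q-q^2$ turns them into $1,1,2,1,1,-2,-4$, and division by $1-q^3$ then gives $1,1,2,2,2,0,-2$. The last of these is the coefficient of $q^{11}$.
\end{proof}

\begin{exam}
As a check on \eqref{eq:two}, replace $\beta$ by the highest root. Then $D$ is the adjoint module $\mathfrak{sl}_\ell$, and $g(D_0)=[p]+[\ell-p]-1$. The right side of \eqref{eq:two} becomes
\[
[p]+[\ell-p]-1+(q-1)[p][\ell-p]=q+q^2+\dots+q^{\ell-1},
\]
which lists the exponents of $SL(\ell)$, as it should.
\end{exam}

\begin{proof}[Proof of Theorem \ref{thm:false}(a)]
If $\Psi=\Delta^+$, take $p=12$. If $b(\Psi)\ge156$, take $p$ as in Proposition \ref{prop:stable}; that proposition applies to $f=\kappa_{-\beta}$ by Step 1. In either case the coefficient of $q^{11}$ in $c_\beta(\Psi)$ is negative.

Since $\mu$ is constant, $x^\mu\atom_\gamma=\atom_{\gamma+\mu}$ for all $\gamma$. The weight $\beta+\mu$ has no negative entry. So by \eqref{eq:coef}, the coefficient of $\atom_{\beta+\mu}$ in $H(\Psi;\mu;1)$ is $c_\beta(\Psi)$.
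\end{proof}

\section{Higher cohomology on a Schubert variety}

Let $k\ge4$ and $d=k-3$. Let $W$ be a vector space of dimension $2k$, with subspaces $W'\subset W''$ of dimensions $k-1$ and $k+1$. Consider the Schubert variety
\[
X=\{F\in\Gr(k,W)\mid\dim F\cap W'\ge1,\ \dim F\cap W''\ge2\}.
\]
It has codimension $3$ and corresponds to the partition $(2,1)$.

\begin{lem}\label{lem:cy}
Let $x$ be a general element of the conjugacy class of nilpotent endomorphisms of $W$ with two Jordan blocks of size $k$. Let $C'$ be the reduced variety of $x$-stable subspaces belonging to $X$. Then $\dim C'=d$. Moreover, some $d$-dimensional component of $C'$ is the birational image of a smooth connected projective variety $C$ with trivial canonical class, and $x|_F$ is a single Jordan block for general $F$ in this component.
\end{lem}

\begin{proof}
Let $H=c_1(F^*)$, so that $K_{\Gr}=-2kH$.

Let $\cT$ be the variety of flags $0=F_0\subset F_1\subset\dots\subset F_k$ in $W$ with $\dim F_j=j$ and $xF_j\subset F_{j-1}$. For $j\le k$, the subspace $F_{j-1}$ lies in $\ker x^{j-1}$, and hence in the image of $x$. So there is an exact sequence
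\[
0\to\ker x\to x^{-1}F_{j-1}\to F_{j-1}\to0 .
\]
Thus $x^{-1}F_{j-1}/F_{j-1}$ is a bundle of rank $2$ with trivial Chern classes, and $F_j/F_{j-1}$ is an arbitrary line in it. Therefore $\cT$ is a tower of $k$ $\PP^1$-bundles. The classes $t_j=c_1((F_j/F_{j-1})^*)$ satisfy $t_j^2=0$, their product is the class of a point, and
\[
K_\cT=-2(t_1+\dots+t_k)=-2H .
\]
The map $\cT\to\Gr(k,W)$ given by $F_k$ has as its image the set of all $x$-stable subspaces. It is injective on the nonempty open set where $x|_{F_k}$ is a single Jordan block.

Next, resolve $X$ by the variety $\widetilde X$ of flags $A_1\subset A_2\subset F$ with $A_1\subset W'$ and $A_2\subset W''$. It is built by choosing $A_1\in\PP(W')$, then $A_2/A_1\in\PP(W''/A_1)$, and then $F/A_2\in\Gr(k-2,W/A_2)$. With $a_1=c_1(A_1^*)$ and $a_2=c_1((A_2/A_1)^*)$, these three stages give
\[
-K_{\widetilde X}=(k-1)a_1+(ka_2+a_1)+\big((2k-2)H-k(a_1+a_2)\big)=(2k-2)H .
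\]

Conjugating $x$ translates the map $\cT\to\Gr(k,W)$. By Kleiman's transversality theorem \cite{kleiman}, for general $x$ the fiber product $\cT\times_{\Gr}\widetilde X$ is smooth of pure dimension $d$, and each of its components meets the locus where both factors map injectively. Its canonical class is
\[
K_\cT+K_{\widetilde X}-K_{\Gr}=-2H-(2k-2)H+2kH=0 .
\]
It is nonempty, because the class of $X$ pulls back to
\[
s_{(2,1)}(t_1,\dots,t_k)=2\sum_{a<b<c}t_at_bt_c\ne0 .
\]
Its image is $C'$, and we may take $C$ to be any of its components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}(b)]
Since $\mu$ is constant, it does not affect the question, and we drop it. Choose a chain $i_1<\dots<i_{2k}$ in $\Psi$, and put $p=i_k$. Let $e_1,\dots,e_\ell$ be the standard basis, and let $E_i=\langle e_1,\dots,e_i\rangle$. Take
\[
W=\langle e_{p-k+1},\dots,e_{p+k}\rangle,\qquad W'=W\cap E_{p-1},\qquad W''=W\cap E_{p+1}.
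\]
The map $F\mapsto E_{p-k}\oplus F$ identifies $X$ with a Schubert variety in $\Gr(p,\ell)$. Let $X_w$ be its preimage in $G/B$. Choose $x$ as in Lemma \ref{lem:cy}, and extend it by zero on the remaining basis vectors. Put
\[
Y=\{(y,F)\in\g\times X\mid yF\subset F\},\qquad Y_w=(G\times^B\n_\Psi)|_{X_w}.
\]
There is a natural morphism $Y_w\to Y$, and
\[
H^d(Y_w,\cO)=\bigoplus_jH^d(X_w,S^j(\n_\Psi^*)).
\]
We construct a class on $Y$ and show that its pullback to $Y_w$ is nonzero.

\medskip
\emph{Step 1.}
The projection $Y\to\g$ is projective, and its reduced fiber over $x$ is $C'$. Since $\dim C'=d$, the $(d+1)$-st direct image of the ideal sheaf of $C'$ vanishes near $x$. As $\g$ is affine, it follows that $H^d(Y,\cO)\to H^d(C',\cO)$ is surjective.

The map $H^d(C',\cO)\to H^d(C,\cO)$ is surjective as well. Indeed, $\phi\colon C\to C'$ is birational onto its image. So the cokernel of $\cO_{C'}\to\phi_*\cO_C$ is supported in dimension less than $d$, and for $i>0$ the sheaf $R^i\phi_*\cO_C$ is supported in dimension less than $d-i$. The claim follows from the Leray spectral sequence.

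By Serre duality $H^d(C,\cO)\ne0$. We may therefore choose $\xi\in H^d(Y,\cO)$ whose pullback to $C$ is nonzero.

\medskip
\emph{Step 2.}
Let $F\in\Gr(p,\ell)$ be the image of a general point of $C$. As a module over $\C[x]/(x^k)$, the space $W$ is free of rank $2$, and $F\cap W$ is free of rank $1$. A free submodule over this ring is a direct summand. So $F$ has an $x$-stable complement in $\C^\ell$. On $F$, and also on this complement, $x$ has one Jordan block of size $k$ and all other blocks of size $1$.

Let $y$ be the sum of the matrix units in positions $(i_a,i_{a+1})$, for $1\le a<2k$ and $a\ne k$. Then $y\in\n_\Psi$, and the pair $(y,E_p)$ has the description just given for $(x,F)$. So there is $h\in G$ with $hE_p=F$ and $hyh^{-1}=x$. This means that $(x,F)$ lies in the image of $Y_w$.

Hence the projective variety $C\times_YY_w$ maps onto $C$. Let $\widetilde C$ be a resolution of a component that maps onto $C$. A surjective morphism of smooth projective varieties induces an injection on $H^d(\cO)$. So $\xi$ has nonzero pullback to $\widetilde C$. This pullback factors through $H^d(Y_w,\cO)$, which is therefore nonzero.

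\medskip
\emph{Step 3.}
It remains to recall why a module with a relative Schubert filtration has no higher cohomology on $X_w$ (see \cite{vdk1}, \cite{vdk2}). Let $\lambda$ be dominant, and let $\Sigma$ be a union of Schubert varieties. The module $H^0(\Sigma,\cO(\lambda))$ has no higher cohomology on $X_w$, and its space of sections there is $H^0(\overline{BwB}\cdot\Sigma,\cO(\lambda))$. Restriction maps between such spaces are surjective. Each $Q(\beta)$ is the kernel of such a restriction map, so the long exact sequence gives $H^i(X_w,Q(\beta))=0$ for $i>0$.
\end{proof}

\begin{exam}
Let $\ell=8$, $\Psi=\Delta^+$, and $k=4$. Then $C$ is an elliptic curve, and $w=87536421$ in one-line notation. Thus $H^1(X_w,S^j(T_{G/B}))\ne0$ for some $j$, where $T_{G/B}$ is the tangent bundle.
\end{exam}

\begin{rmk}
Part (ii) of the conjecture fails for any partition $\mu$ that is constant on an interval $J$ containing a chain of length $8$. Let $M$ be the standard Levi subgroup whose only nontrivial block is $GL(J)$, and take $w\in S_J$. The invariants of the center of $M$ in $S(\n_\Psi^*)$ form the direct summand $S((\n_\Psi\cap\mathfrak m)^*)$, and $\mu$ is a character of $M$. Now apply Theorem \ref{thm:false}(b) to $GL(J)$.
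\end{rmk}

\section{Vanishing for weights with distinct parts}

Let $h(j)$ be the number of $i$ with $(i,j)\in\Psi$. Then $h$ is weakly increasing, $h(j)<j$, and $h(\ell)=r$. The variety $Y_\Psi=G\times^B\n_\Psi$ consists of the pairs $(x,F_\bullet)\in\g\times G/B$ with $xF_j\subset F_{h(j)}$ for all $j$.

For a word $\mathbf i=(i_1,\dots,i_t)$ in $\{1,\dots,\ell-1\}$, not necessarily reduced, let $\Sigma_{\mathbf i}$ be the variety of sequences of flags $(F^0,\dots,F^t)$ in which $F^a$ differs from $F^{a-1}$ at most in the subspace of dimension $i_a$. We use a superscript $(a)$ for pullback along the map $F^a\colon\Sigma_{\mathbf i}\to G/B$.

\begin{prop}\label{prop:van}
Let $\mu$ be as in Theorem \ref{thm:true}, and let $\lambda$ be dominant. For every word $\mathbf i$ and every $j$,
\[
H^i\big(\Sigma_{\mathbf i},\,M_j(\Psi,\mu)^{(0)}\otimes\cO(\lambda)^{(t)}\big)=0\qquad\text{for }i>0 .
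\]
\end{prop}

The proof takes place on an affine Bott--Samelson variety. The connection between root ideals and such varieties is due to \cite{bmp} and \cite{kato}. The description by lattices goes back to Lusztig \cite{lusztig} in the case $\Psi=\Delta^+$. Perturbing the boundary of a Bott--Samelson variety is also a known device; see \cite{brion} and \cite{anst}. We first construct the variety we need.

\begin{lem}\label{lem:bs}
There are a smooth variety $Z$, a projective birational morphism $Z\to Y_\Psi$, and a reduced simple normal crossings divisor $\partial$ on $Z$ with the following properties.
\begin{enumerate}
\item Some positive combination of the components of $\partial$ is ample over $\g$.
\item The class $-K_Z-\partial-\sum_{i=r}^{\ell-1}\omega_i$ is nef over $\g$. (Here $\omega_0=0$.)
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_0=\C^\ell[[z]]$. Let $\mathcal X$ be the variety of chains of lattices
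\[
L_0\subset L_1\subset\dots\subset L_\ell\subset\C^\ell((z)),\qquad\dim L_j/L_{j-1}=1,\qquad zL_j\subset L_{h(j)} .
\]
It is a tower of projective bundles, since $L_j/L_{j-1}$ is an arbitrary line in $z^{-1}L_{h(j)}/L_{j-1}$. Consider the open subset on which the coefficient of $z^{-1}$ gives an isomorphism $L_\ell/L_0\to\C^\ell$. Transporting $z$ and the subspaces $L_j/L_0$ along this isomorphism produces a point $(x,F_\bullet)$ of $Y_\Psi$. The inverse construction is
\[
L_j=L_0+\Big\{\sum_{a\ge0}z^{-a-1}x^av\ \Big|\ v\in F_j\Big\}.
\]
Thus $Y_\Psi$ is open in $\mathcal X$, and $\det(L_j/L_0)^*$ restricts to $\cO(\omega_j)$.

A \emph{periodic flag} is a chain of lattices $(\Lambda_i)_{i\in\Z}$ with one-dimensional steps and with $\Lambda_{i+\ell}=z^{-1}\Lambda_i$. To \emph{modify it at $i$} is to replace $\Lambda_i$ by any lattice $\Lambda_i'$ strictly between $\Lambda_{i-1}$ and $\Lambda_{i+1}$, and to change its translates accordingly. The choices form a projective line.

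Start from a fixed periodic flag with $\Lambda_0=L_0$. For $j=1,\dots,\ell$ in turn, modify it at
\[
h(j)+\ell-1,\quad h(j)+\ell-2,\quad\dots,\quad j,
\]
and then set $L_j=\Lambda_j$. Let $\overline Z$ be the tower of $\PP^1$-bundles that parametrizes all these choices. The $j$-th round does not touch the residues of $h(j),\dots,j-1$ modulo $\ell$. By induction, at the end of this round $\Lambda_i=L_i$ for $h(j)\le i\le j$, and $L_j/L_{j-1}$ is a line in $z^{-1}L_{h(j)}/L_{j-1}$. A general such line arises from exactly one sequence of choices, namely $\Lambda_i'=\Lambda_{i-1}+L_j$. So we have a birational morphism $\overline Z\to\mathcal X$.

For each flag in this process, let $d_i=c_1((\Lambda_i/z^NL_0)^*)$ with $N$ large. This class depends only on $i$ modulo $\ell$. It is nef, because $\Lambda_i/z^NL_0$ is a subbundle of a trivial bundle. Each modification has the distinguished section $\Lambda_i'=\Lambda_i$, which is the zero locus of the map $\Lambda_i'/\Lambda_{i-1}\to\Lambda_{i+1}/\Lambda_i$. The class of this section is $d_i'+d_i-d_{i-1}-d_{i+1}$. The relative anticanonical class of the $\PP^1$-bundle is therefore
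\begin{equation}\label{eq:can}
2d_i'-d_{i-1}-d_{i+1}=[\text{section}]+d_i'-d_i .
\end{equation}

Let $\partial$ be the sum of the preimages of all these sections. It has simple normal crossings. Each section is ample relative to its own $\PP^1$-bundle, so a positive combination of them, with rapidly decreasing coefficients, is ample. Summing \eqref{eq:can} over the tower gives
\[
-K_{\overline Z}=\partial+d_1+\dots+d_\ell,
\]
where the $d_i$ now refer to the final flag. That flag has $\Lambda_i=L_i$ for $r\le i\le\ell$. The preimage $Z$ of $Y_\Psi$ in $\overline Z$ thus has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:van}]
Form $Z'=Z\times_{G/B}\Sigma_{\mathbf i}$, using the map $F^0$. This is a tower of $\PP^1$-bundles over $Z$, and it is projective over $\g$. Let $\partial'$ be the sum of the preimage of $\partial$ and the divisors $F^a=F^{a-1}$. As before, $\partial'$ has simple normal crossings, and some positive combination $A$ of its components is ample over $\g$.

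Put $\rho=\omega_1+\dots+\omega_{\ell-1}$. Formula \eqref{eq:can} holds equally for flags in $\C^\ell$. So the relative anticanonical class of $Z'\to Z$ is the sum of the new divisors and $\rho^{(t)}-\rho^{(0)}$. For $D=\mu^{(0)}+\lambda^{(t)}$, we obtain
\[
D-K_{Z'}-\partial'=\Big(\mu-\sum_{i<r}\omega_i\Big)^{(0)}+(\lambda+\rho)^{(t)}+\Big(-K_Z-\partial-\sum_{i=r}^{\ell-1}\omega_i\Big).
\]
The first weight on the right is dominant by our hypothesis on $\mu$. So the right side is nef over $\g$.

For small rational $\epsilon>0$, the divisor $\partial'-\epsilon A$ has coefficients in $(0,1)$, and $D-K_{Z'}-(\partial'-\epsilon A)$ is ample over $\g$. Since $\g$ is affine, the relative Kawamata--Viehweg theorem \cite[\S1-2]{kmm} gives $H^i(Z',\cO(D))=0$ for $i>0$.

The morphism $Z'\to Y_\Psi\times_{G/B}\Sigma_{\mathbf i}$ is projective and birational, and both varieties are smooth. So the same vanishing holds on the target. Pushing forward to $\Sigma_{\mathbf i}$ gives the proposition for all $j$ at once.
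\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:true}]
Write $M=M_j(\Psi,\mu)$. We use two standard facts \cite[Chapter 3]{bk}: Bott--Samelson resolutions of Schubert varieties are rational resolutions, and dominant line bundles on Schubert varieties have no higher cohomology.

Choose $\mathbf i$ so that the fiber of $\pi=F^t\colon\Sigma_{\mathbf i}\to G/B$ over the base point is mapped by $F^0$ onto $X_w$ as a Bott--Samelson resolution. Then $R^i\pi_*M^{(0)}$ is the homogeneous bundle with fiber $H^i(X_w,M)$. For sufficiently ample $\lambda$, Serre's theorems show that $R^i\pi_*M^{(0)}\otimes\cO(\lambda)$ is globally generated, and that its space of sections is the group in Proposition \ref{prop:van}. Hence $H^i(X_w,M)=0$ for $i>0$. This is (ii).

Now fix a module $P(\beta)=H^0(X_v,\cO(\lambda))$, and append to $\mathbf i$ a reduced word for $v$. Project the resulting variety to $G/B$ by the same flag $F^t$, which is now in the middle of the sequence. The fiber is the product of Bott--Samelson resolutions of $X_w$ and $X_v$. By (ii) and the K\"unneth formula, the bundle in Proposition \ref{prop:van} for the longer word has no higher direct images, and its direct image is the homogeneous bundle with fiber $H^0(X_w,M)\otimes P(\beta)$. So this homogeneous bundle has no higher cohomology on $G/B$. Taking $G$-invariants, we get
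\[
H^i\big(B,\,H^0(X_w,M)\otimes P(\beta)\big)=0\qquad\text{for all }i>0\text{ and all }\beta .
\]
By van der Kallen's criterion (\cite{vdk1}; \cite[Chapter 3]{vdk2}), a finite-dimensional $B$-module $N$ has a relative Schubert filtration if $H^1(B,N\otimes P(\beta))=0$ for all $\beta$. This proves (iii). Part (i) follows from (ii) and (iii) on taking characters.
\end{proof}

\end{document}
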